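# Secrecy Coverage in Stochastic Wireless Networks: The Threshold and Limit Law in Every Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A legitimate node can transmit at a positive secrecy rate throughout the largest eavesdropper-free ball centered at it. The secrecy coverage problem asks when these balls cover a large region, if legitimate nodes and eavesdroppers form independent Poisson processes. In the plane, the best previous bounds on the exponent of the coverage probability differ by a factor of twelve. This paper determines the limit in every dimension $d\ge2$ and for every multiplicity of coverage. If the region contains $n$ eavesdroppers on average and $\Lambda$ is the ratio of the legitimate density to the eavesdropper density, the coverage probability is $\exp(-\gamma\,n\Lambda^{-d}(\ln\Lambda)^{d-1})+o(1)$. The constant $\gamma$ is expressed through a parameter-free problem about simplices in a Poisson process. Coverage is shown to fail at chains of $d+1$ eavesdroppers spread over $d$ widely separated scales, and the limiting distribution of these scales is obtained.

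## I. Introduction

When secrecy is provided by the physical layer, the reach of a transmitter is set by the position of its adversaries. A network that serves mobile receivers must then offer a secure link at every location that a receiver may occupy. This requirement concerns uncountably many locations at once, and it is governed by the worst configuration of eavesdroppers in the service area.

Secrecy over noisy channels goes back to Wyner [1]. Secrecy graphs on Poisson processes were introduced geometrically by Haenggi [2], and from an information-theoretic standpoint, as $i\mathcal S$-graphs, by Pinto, Barros and Win [3]. Their percolation and connectivity are studied in [4], [5]. Coverage by balls with independent radii is treated in [6], and extremes of Poisson–Voronoi cells in [7].

The secrecy coverage problem was posed by Sarkar and Haenggi [8], who treated the line and located the planar threshold up to logarithmic factors. The closest earlier result is due to Sarkar [9]. With legitimate density $1$, eavesdropper density $\lambda$ and $\lambda^3v\ln v=x$, he proved that a disc of large area $v$ is covered with probability between
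$$e^{-8\pi^2x}\qquad\text{and}\qquad e^{-\frac23\pi^2x}.$$
He also discovered that the obstructions to coverage occupy a wide range of scales. To our knowledge, the existence and value of the planar limit have remained open, as has the order of the threshold for $d\ge3$.

Our starting point is the analysis of node degrees in [3], which does not consider coverage. There, the in-degree of a receiver is identified with the number of legitimate nodes in the Voronoi cell that the receiver would have among the eavesdroppers. Ordered distances are handled by mapping them to Poisson arrivals on a line. We apply the first idea to all receiver positions simultaneously, and use the second to count the configurations that make some cell small. The main contributions are as follows:

- *Threshold and limit law:* We obtain the asymptotic probability of $k$-fold secrecy coverage for all $d\ge2$ and $k\ge1$ (Theorem IV.1).
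- *The planar problem:* In the setting of [9], we prove that the coverage probability converges to $e^{-Kx}$. We identify $K$ as a moment of an explicit random variable, and show that $2\pi^2\le K\le 80\pi^2/27$.
- *Structure of the obstructions:* We extend the multiscale picture of [9] to all dimensions, and show that the obstructions are asymptotically Poisson in number, with uniformly distributed logarithmic scales.

Section II sets up the model. Section III analyzes the local obstructions to coverage. Section IV derives the coverage probability of a large region, and Section V concludes.

## II. System Model

### A. Secrecy Coverage

Let $\Pi_\ell,\Pi_{\rm e}\subset\mathbb R^d$, $d\ge2$, be independent homogeneous Poisson processes of legitimate nodes and eavesdroppers, with densities $\lambda_\ell$ and $\lambda_{\rm e}$. Assume path loss only, equal noise powers and no collusion. A node $x$ then has a positive secrecy rate to a receiver at $z$ exactly when $z$ is closer to $x$ than every eavesdropper is [3].

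**Definition II.1 (Secrecy coverage).** The *in-degree of a location* $z$ is
$$N_{\rm in}(z)=\#\{x\in\Pi_\ell:\ |x-z|\le \operatorname{dist}(x,\Pi_{\rm e})\}.$$
Fix $k\ge1$. A location is *deficient* if $N_{\rm in}(z)<k$. A region $W$ is *$k$-covered* if it contains no deficient location. The probability that $W$ is not $k$-covered is denoted by $p_{\rm outage}$.

The balls are taken to be closed, since open balls never cover the positions of the eavesdroppers. As in [3],
$$N_{\rm in}(z)=\#(\Pi_\ell\cap V(z)),\qquad V(z)=\{x:\ |x-z|\le|x-e|\ \text{ for all }e\in\Pi_{\rm e}\}.\tag{1}$$

The region $W$ is a dilate of a fixed compact convex set with nonempty interior. We write
$$\Lambda=\frac{\lambda_\ell}{\lambda_{\rm e}},\qquad L=\ln\Lambda,\qquad n=\lambda_{\rm e}|W|,\qquad y=n\Lambda^{-d}L^{d-1}.\tag{2}$$
By scaling, we take $\lambda_{\rm e}=1$ in all proofs.

The closed ball with center $x$ and radius $\rho$ is $\mathcal B_x(\rho)$, and $\kappa_d$ is the volume of the unit ball. For real $a$, we set $a^\pm=\max(\pm a,0)$. Unless stated otherwise, $C,c>0$ depend only on $d$, $k$ and the shape of $W$.

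We use the mapping theorem and the multivariate Mecke formula [10]. The latter states that, for a unit-density Poisson process $\Pi$ and measurable $f\ge0$,
$$\mathbb E\sum_{x_1,\dots,x_j\in\Pi\ \text{distinct}}f(x_1,\dots,x_j,\Pi)=\int\mathbb E f(x_1,\dots,x_j,\Pi\cup\{x_1,\dots,x_j\})\,dx_1\cdots dx_j .$$

### B. The Limiting Model

Let $\mathcal T=\{t\in(0,1)^d:\sum_jt_j=1\}$. For $t\in\mathcal T$ and $\alpha,\beta>0$, consider the simplex
$$S(t,\alpha,\beta)=\Big\{\eta\in\mathbb R\times[0,\infty)^{d-1}:\ t_1\Big(\frac{\eta_1^+}{\alpha}+\frac{\eta_1^-}{\beta}\Big)+\sum_{j=2}^dt_j\eta_j\le1\Big\}.\tag{3}$$
Its volume is $(\alpha+\beta)/(d!\,t_1\cdots t_d)$. It cuts a segment of length $\alpha+\beta$ from the line $\eta_2=\dots=\eta_d=1$.

**Definition II.2 (Critical width).** For a unit-density Poisson process $\mathcal P$ on $\mathbb R^d$, let
$$\Theta=\sup\{\alpha+\beta:\ \#(\mathcal P\cap S(t,\alpha,\beta))<k\ \text{ for some }t\in\mathcal T\}.\tag{4}$$

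The constant in our results is
$$\gamma_{d,k}=\frac{2^{d^2-1}(d\kappa_d)^d}{(d!)^2}\;\mathbb E\{|\det\theta|^d\}\;\mathbb E\{\Theta^d\},\tag{5}$$
where $\theta=(\theta_1,\dots,\theta_d)$ consists of independent uniform unit vectors. Clearly $\Theta>0$ a.s., and we show below that $\Theta$ has an exponential tail. Thus $0<\gamma_{d,k}<\infty$.

## III. Local Obstructions to Coverage

### A. Coverage Around a Single Eavesdropper

We assign each location to its nearest eavesdropper. Let $\mathcal C_p$ be the Voronoi cell of $p\in\Pi_{\rm e}$. Let $R_1\le R_2\le\cdots$ be the distances from $p$ to the other eavesdroppers, and set $A_p=\Lambda R_1\cdots R_d$.

**Theorem III.1.** For every realization of $\Pi_{\rm e}$ and every $p\in\Pi_{\rm e}$,
$$\mathbb P\{\mathcal C_p\text{ contains a deficient location}\mid\Pi_{\rm e}\}\le Ce^{-cA_p}.\tag{6}$$
If $M\ge1$ and $MA_p\ge1$, then
$$\mathbb P\{\mathcal C_p\text{ contains a deficient }z\text{ with }|z-p|\ge MR_1\mid\Pi_{\rm e}\}\le Ce^{-cMA_p}.\tag{7}$$

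*Proof:* Take $p=0$, and let $p_i$ be the eavesdropper at distance $R_i$. Choose orthonormal coordinates in which $p_i$ lies in the span of the first $i$ axes, for $i\le d$.

Fix an integer $h\ge0$, and put $\rho=2^hR_1$ and $\rho_i=\max(\rho,R_i)$. Consider $z\in\mathcal C_0$ with $|z|\le\rho$, and also $|z|>\rho/2$ if $h\ge1$. Since $|p_i-z|\ge|z|$, the triangle inequality gives $|p_i-z|\ge R_i/2$. Consequently
$$|p_i-z|\ge\rho_i/2\qquad\text{for all }i\ge1 .$$

A point $z+v$ belongs to $V(z)$ if and only if $2v\cdot(e-z)\le|e-z|^2$ for every $e\in\Pi_{\rm e}$. Suppose that $v_jz_j\ge0$ and $|v_j|\le\rho_j/(8\sqrt d)$ for $j=1,\dots,d$. Then $v\cdot z\ge0$, so the condition holds for $e=0$. For $e=p_i$, only the first $\min(i,d)$ coordinates of $v$ enter $v\cdot p_i$, and
$$2v\cdot(p_i-z)\le2v\cdot p_i\le 2R_i\frac{\rho_i}{8}\le\frac{\rho_i^2}{4}\le|p_i-z|^2 .$$

Thus $V(z)$ contains an axis-parallel box with sides $\rho_j/(8\sqrt d)$, lying inside $\prod_j[-2\rho_j,2\rho_j]$. That box contains a cell of the grid with mesh $\rho_j/(16\sqrt d)$ in direction $j$. At most $C$ grid cells can arise in this way, and each has volume at least $c\,2^hR_1\cdots R_d$.

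By (1), if some such $z$ is deficient, one of these cells holds fewer than $k$ legitimate nodes. This has probability at most $C\exp(-c2^hA_p)$. Summing over $h\ge0$ gives (6) when $A_p\ge1$, and (6) is trivial otherwise. Summing over $2^h\ge M$ gives (7). ∎

The bound depends on the distances only through their product. A cell can therefore be small in many different ways, and this is the source of the factor $L^{d-1}$ in (2).

### B. Chains of Eavesdroppers

**Definition III.1 (Chain).** An unordered pair of eavesdroppers $\{p_+,p_-\}$ and further eavesdroppers $p_2,\dots,p_d$ form a *chain* with center $m=(p_++p_-)/2$ if both of the following hold:

1. They are the only eavesdroppers in $\mathcal B_m(1/L)$.
2. The scales $r_1=|p_+-p_-|$ and $r_j=|p_j-m|$, $j\ge2$, satisfy $r_{j+1}\ge Lr_j$ for $1\le j<d$, and $r_d\le L^{-2}$.

The *directions* of the chain are $\theta_1=(p_+-p_-)/r_1$ and $\theta_j=(p_j-m)/r_j$, and its *size* is $A=\Lambda r_1\cdots r_d$. Let $V_0(z)\supset V(z)$ be the cell in (1) computed from the $d+1$ points of the chain alone.

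**Definition III.2.** A chain is *exposed* if $\mathcal C_{p_+}\cup\mathcal C_{p_-}$ contains a deficient location. It is *blocking* if, for some $z\in\mathcal B_m(r_1)$, the cell $V_0(z)$ lies in $\mathcal B_m(1/(3L))$ and contains fewer than $k$ legitimate nodes.

Exposure is the event that matters for coverage. Blocking is a local version of it.

**Property III.1.** For large $\Lambda$, the following hold.

(a) A blocking chain is exposed. Given $\Pi_{\rm e}$, a chain of size $A$ is exposed with probability at most $Ce^{-cA}$.

(b) Distinct chains share no eavesdropper, and their centers are more than $2/(3L)$ apart.

(c) The eavesdroppers $p$ that do not belong to the pair of a chain, but for which $\mathcal C_p$ contains a deficient location, have spatial density $o(\Lambda^{-d}L^{d-1})$.

*Proof:* (a) The location $z$ in Definition III.2 is deficient, and its nearest eavesdropper is $p_+$ or $p_-$. Seen from $p_\pm$, we have $R_1=r_1$ and $R_j\ge r_j/2$ for $j\le d$, so (6) applies.

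(b) If two chains share a point, each lies within $3L^{-2}$ of the center of the other, so they have the same point set. The pair $\{p_+,p_-\}$ is the closest pair of this set, so the chains coincide. If two chains are disjoint, the points of one lie outside the ball $\mathcal B_m(1/L)$ of the other. Their centers are then at least $1/L-L^{-2}$ apart.

(c) Call $p$ *regular* if
$$R_{j+1}\ge3LR_j\ \ (1\le j<d),\qquad R_d\le\tfrac12L^{-2},\qquad R_{d+1}>2/L .$$
Passing from $p$ to the midpoint of $p$ and its nearest neighbor changes distances by at most $R_1/2$. Hence a regular $p$ and its nearest neighbor form the pair of a chain. By (6) and the Mecke formula, it suffices to show that, for an eavesdropper added at the origin,
$$\mathbb E\{e^{-cA_0}\,\mathbf 1\{0\text{ is not regular}\}\}=o(\Lambda^{-d}L^{d-1}).\tag{8}$$
This is done in Appendix A. ∎

### C. Outage Probability of a Single Chain

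We now show that, after an affine change of coordinates, the relevant cells near a chain become the simplices (3).

**Theorem III.2.** Fix $A>0$ and linearly independent unit vectors $\theta_1,\dots,\theta_d$, and let
$$\nu=\frac{A}{2^d|\det\theta|}.$$
Consider any sequence of eavesdropper configurations, with $\Lambda\to\infty$, each containing a chain with these directions and this size. Then, with probabilities taken over $\Pi_\ell$,
$$\mathbb P\{\Theta>\nu\}\le\liminf\mathbb P\{\text{blocking}\}\le\limsup\mathbb P\{\text{exposed}\}\le\mathbb P\{\Theta\ge\nu\}.$$

*Proof:* Take $m=0$. In this proof, constants may also depend on $\theta$ and on the other fixed quantities.

*1) Coordinates.* Describe a transmitter position $x$ by $\eta\in\mathbb R^d$, where
$$\eta_1=\frac{2x\cdot\theta_1}{r_1},\qquad \eta_j=1-\frac{2x\cdot\theta_j}{r_j}\quad(j\ge2).$$
This affine map has Jacobian $2^d|\det\theta|/(r_1\cdots r_d)$. The legitimate nodes therefore become a Poisson process of density $\nu$.

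We realize this process, for all terms of the sequence at once, as
$$\mathcal P_\nu=\{(\eta_1/\nu,\eta_2,\dots,\eta_d):\eta\in\mathcal P\}.$$
Then $S(t,\alpha,\beta)$ contains as many points of $\mathcal P_\nu$ as $S(t,\nu\alpha,\nu\beta)$ contains of $\mathcal P$. Almost surely, no point of $\mathcal P_\nu$ lies on a coordinate hyperplane.

Describe a receiver position $z$ by $(s,b_2,\dots,b_d)$, where
$$z=\frac{r_1}{2}\Big(s\theta_1+\sum_{j\ge2}\varepsilon_jb_j\theta_j\Big),\qquad\varepsilon_j=\frac{r_1}{2r_j}\le\frac1{2L}.$$
Put $\mathcal E=4|z|^2/r_1^2-s^2$. Direct substitution gives
$$\frac{4}{r_1^2}\,(2x\cdot z-|z|^2)=2s\eta_1+\sum_{j\ge2}b_j(1-\eta_j)-s^2-\mathcal E=:H .$$
With $p_\pm$ in place of $z$, the left side equals $\pm2\eta_1-1$. With $p_j$ in place of $z$, it equals $-\eta_j/\varepsilon_j^2$.

Hence $x\in V_0(z)$ if and only if $H\ge2|\eta_1|-1$, that is,
$$2(1-s)\eta_1^++2(1+s)\eta_1^-+\sum_{j\ge2}b_j\eta_j+\mathcal E\le1-s^2+\sum_{j\ge2}b_j,\tag{9}$$
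and
$$H\ge-\eta_j/\varepsilon_j^2\qquad(j\ge2).\tag{10}$$

A bounded set of $\eta$ corresponds to $|x|\le Cr_d\le CL^{-2}$. For such $x$ and for $|z|\le Cr_1$, the eavesdroppers outside $\mathcal B_0(1/L)$ are eventually farther from $x$ than $z$ is. Also, (9) implies (10) once $\eta_j\ge\varepsilon_j^2$ for all $j\ge2$. We record the consequence:

(∗) If $|z|\le Cr_1$, a fixed point $\eta$ with $\eta_2,\dots,\eta_d>0$ lies in $V(z)$ for all large $\Lambda$ for which it satisfies (9).

*2) Lower bound.* Suppose that $\Theta>\nu$. By shrinking a simplex from (4), we find $t\in\mathcal T$ and $w\in(0,1)$ such that $S=S(t,w,1-w)$ contains fewer than $k$ points of $\mathcal P_\nu$. Since $S$ is compact, the same holds for its closed $\delta$-neighborhood $S'$, for some $\delta>0$.

Choose
$$s=2w-1,\qquad b_j=(1-s^2)\,t_j/t_1 .$$
Then $\mathcal E\to0$. After division by $(1-s^2)/t_1$, (9) is the inequality defining $S$ in (3), up to an additive $o(1)$. On $S'$ the function $H$ is bounded, so (10) forces $\eta_j\ge-C\varepsilon_j^2$ there.

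For large $\Lambda$, the cell $V_0(z)$ therefore misses the boundary of $S'$ and contains a fixed interior point of $S$. Being convex, it lies in $S'$, and hence in $\mathcal B_0(1/(3L))$. Finally, $|z|/r_1\to|s|/2<1$. So the chain is eventually blocking, and Fatou's lemma gives the first inequality.

*3) Upper bound.* Fix $M\ge2$. We claim that, almost surely, if a deficient $z$ with $|z|\le Mr_1$ exists for infinitely many terms of the sequence, then $\Theta\ge\nu$.

For these locations, $s$ and the $\varepsilon_jb_j$ are bounded, because the $\theta_j$ are linearly independent. Expanding the square in $\mathcal E$ gives
$$|\mathcal E|\le C\sum_{j\ge2}\varepsilon_j|b_j|\le\frac CL\sum_{j\ge2}|b_j| .\tag{11}$$
Exchanging $p_+$ and $p_-$ changes the signs of $s$ and $\eta_1$ and leaves $\Theta$ unchanged. After passing to a subsequence, we may thus assume $s\ge0$.

Let $D=|1-s^2|+\sum_{j\ge2}|b_j|$. If $D=0$, then (9) holds for all points of $\mathcal P_\nu$ in the positive orthant, and there are infinitely many of them. By (∗), this can happen for only finitely many terms. For the others, set
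$$t_1=\frac{1-s^2}{D},\qquad t_j=\frac{b_j}{D}\ \ (j\ge2),\qquad w=\frac{1+s}{2}\ge\frac12 .$$
Pass to a subsequence along which $(t,w)\to(t^*,w^*)$. Note that $\sum_j|t_j^*|=1$.

Divide (9) by $D$ and use (11) and (∗). Every point of $\mathcal P_\nu$ in the open positive orthant that satisfies
$$\frac{t_1^*}{w^*}\eta_1+\sum_{j\ge2}t_j^*\eta_j<\sum_{j=1}^dt_j^*\tag{12}$$
eventually lies in $V(z)$. So there are fewer than $k$ such points.

Suppose that some coordinate of $t^*$ is nonpositive. Choose $j$ with $t_j^*<0$ if possible. Otherwise choose $j$ with $t_j^*=0$, in which case the right side of (12) equals $1$. In both cases, (12) holds on
$$\{\eta:\ \eta_j>q,\ \ 0<\eta_i<1/q\text{ for }i\ne j\}$$
for some integer $q$. There are countably many sets of this form, and each has infinite volume. Almost surely each contains infinitely many points of $\mathcal P_\nu$, which is a contradiction. Hence $t^*\in\mathcal T$. In particular $s<1$ eventually, so $w^*\le1$.

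If $w^*<1$, the coefficient of $\eta_1^-$ in (9), divided by $D$, tends to $t_1^*/(1-w^*)$. The same reasoning then shows that the interior of $S(t^*,w^*,1-w^*)$ contains fewer than $k$ points of $\mathcal P_\nu$. So does the closed simplex $S(t^*,\alpha,\beta)$ whenever $\alpha<w^*$ and $\beta<1-w^*$.

If $w^*=1$, take any $\alpha<1$, and take $\beta$ so small that $S(t^*,\alpha,\beta)$ has no point of $\mathcal P_\nu$ with $\eta_1<0$. By (12), this simplex also contains fewer than $k$ points.

In both cases $\alpha+\beta$ can be taken arbitrarily close to $1$. Thus $\Theta\ge\nu$, which proves the claim.

By the reverse Fatou lemma, the probability of a deficient location in $\mathcal B_0(Mr_1)$ has upper limit at most $\mathbb P\{\Theta\ge\nu\}$. By (7), for large $M$, the remaining parts of $\mathcal C_{p_+}$ and $\mathcal C_{p_-}$ contain a deficient location with probability at most $Ce^{-cMA}$. Letting $M\to\infty$ gives the last inequality. The middle one is Property III.1(a). ∎

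Taking orthonormal directions and using Property III.1(a), we obtain $\mathbb P\{\Theta>\nu\}\le Ce^{-c\nu}$. This justifies the finiteness of (5).

### D. Spatial Density of the Obstructions

**Corollary III.1.** Let $\mu_{\rm b}$ and $\mu_{\rm x}$ be the spatial densities of the centers of blocking and exposed chains, respectively. As $\Lambda\to\infty$,
$$\mu_{\rm b}\sim\mu_{\rm x}\sim\mu:=\gamma_{d,k}\Lambda^{-d}L^{d-1}.\tag{13}$$

*Proof:* The map $(p_+,p_-)\mapsto(m,p_+-p_-)$ has unit Jacobian. By the Mecke formula and polar coordinates, each of the two densities equals
$$\frac12\,e^{-\kappa_dL^{-d}}(d\kappa_d)^d\int\mathbb E_\theta\{q(r,\theta)\}\prod_{j=1}^dr_j^{d-1}dr_j .\tag{14}$$
The integral is over the scales allowed in Definition III.1, and $q$ is the conditional probability of blocking or of exposure. The factor $1/2$ accounts for the order of the pair.

Put $\sigma_j=\ln(1/r_j)$, and use $(A,\sigma_2,\dots,\sigma_d)$ as variables. Then
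$$\prod_jr_j^{d-1}dr_j=\Lambda^{-d}A^{d-1}\,dA\,d\sigma_2\cdots d\sigma_d .$$
For fixed $A$, the allowed set is described by
$$\sum_{j=1}^d\sigma_j=L-\ln A,\qquad\sigma_j-\sigma_{j+1}\ge\ln L,\qquad\sigma_d\ge2\ln L .$$
Its volume is at most $(L+|\ln A|)^{d-1}$, and is asymptotic to $L^{d-1}/(d!\,(d-1)!)$.

For almost every $(A,\theta)$, the directions are linearly independent and $\nu$ is not an atom of $\Theta$. Theorem III.2 holds along every sequence. Hence $q\to\mathbb P\{\Theta>\nu\}$ uniformly over the allowed scales and over the eavesdroppers outside the chain. Since $q\le Ce^{-cA}$, dominated convergence shows that (14) is asymptotic to
$$\frac{(d\kappa_d)^d\,\Lambda^{-d}L^{d-1}}{2\,d!\,(d-1)!}\;\mathbb E_\theta\int_0^\infty A^{d-1}\,\mathbb P\Big\{\Theta>\frac{A}{2^d|\det\theta|}\Big\}\,dA .$$
The inner integral is $d^{-1}2^{d^2}|\det\theta|^d\,\mathbb E\{\Theta^d\}$, and (13) follows from (5). ∎

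## IV. Coverage of a Large Region

### A. Coverage Probability

**Theorem IV.1.** Let $d\ge2$ and $k\ge1$, and let $\Lambda,n\to\infty$. If $y=n\Lambda^{-d}(\ln\Lambda)^{d-1}$ remains bounded, then
$$p_{\rm outage}=(1+o(1))\big(1-e^{-\gamma_{d,k}\,y}\big).\tag{15}$$
If $y\to\infty$, then $p_{\rm outage}\to1$.

*Proof:* Assume first that $y$ is bounded, and note that $n\mu=\gamma_{d,k}y$. The region $W$ contains $(1+o(1))n$ cubes of the unit grid. The *core* of a cube consists of its points at distance more than $1/L$ from its boundary.

Let $X_Q$ be the number of blocking chains centered in the core of the cube $Q$. It depends only on the two processes inside $Q$, so the $X_Q$ are independent and identically distributed. By (13), $\mathbb E\{X_Q\}\sim\mu$.

By Property III.1(b), distinct chains have disjoint point sets and disjoint balls $\mathcal B_m(1/(3L))$. Their blocking events are therefore independent given $\Pi_{\rm e}$. Applying the Mecke formula to $2d+2$ points and dropping the vacancy conditions gives
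$$\mathbb E\{X_Q(X_Q-1)\}\le\big(e^{\kappa_dL^{-d}}\mu_{\rm b}\big)^2=O(\mu^2).\tag{16}$$
Hence $\mathbb P\{X_Q\ge1\}\sim\mu$. The event $F$ that $X_Q\ge1$ for some $Q\subset W$ satisfies
$$\mathbb P\{F\}=(1+o(1))(1-e^{-n\mu}).$$
On $F$, the region $W$ contains a deficient location.

Conversely, suppose that $z\in W$ is deficient and that $F$ fails. Let $W'$ be the $2$-neighborhood of $W$, so that $|W'|\sim n$. One of the following must occur.

1. The location $z$ is farther than $1$ from $\Pi_{\rm e}$. Then $V(z)\supset\mathcal B_z(1/2)$. Some cube of side $1/(2\sqrt d)$ in a fixed grid meets $W$ and holds fewer than $k$ legitimate nodes. This has probability at most $Cne^{-c\Lambda}$.
2. The nearest eavesdropper to $z$ lies in $W'$ and does not belong to the pair of a chain. This has probability $o(n\mu)$, by Property III.1(c).
3. Some chain centered in $W'$ is exposed but not blocking. This has probability at most $|W'|(\mu_{\rm x}-\mu_{\rm b})=o(n\mu)$.
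4. Some blocking chain is centered in $W'$ but outside the cores of the cubes contained in $W$. That set has volume $o(n)$, so this has probability $o(n\mu)$.

Thus $p_{\rm outage}=\mathbb P\{F\}+o(n\mu)$. Since $n\mu$ is bounded, this is (15).

If $y\to\infty$, apply (15) to smaller dilates contained in $W$, for which $y$ is an arbitrarily large constant. ∎

The threshold has the same order for every fixed $k$, and only the constant changes. The next corollary restates the theorem in the normalization of [8], [9].

**Corollary IV.1.** Let $\lambda_\ell=1$, $\lambda_{\rm e}=\lambda$ and $|W|=v\to\infty$, with $\lambda^{d+1}v(\ln v)^{d-1}\to x\in(0,\infty)$. Then
$$\mathbb P\{W\text{ is }k\text{-covered}\}\to\exp\Big(-\frac{\gamma_{d,k}}{(d+1)^{d-1}}\,x\Big).$$
For $d=2$ and $k=1$, the limit is $e^{-Kx}$ with $K=\frac{4\pi^2}{3}\,\mathbb E\{\Theta^2\}$.

*Proof:* Here $\Lambda=1/\lambda$, $n=\lambda v$ and $\ln v\sim(d+1)L$. Hence $y\to x/(d+1)^{d-1}$. For $d=2$, we have $\mathbb E\{|\det\theta|^2\}=1/2$, so (5) gives $\gamma_{2,k}=4\pi^2\,\mathbb E\{\Theta^2\}$. ∎

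### B. Scales of the Obstructions

Let $\Sigma$ be the set of $(u_2,\dots,u_d)$ with $1-\sum_{j\ge2}u_j\ge u_2\ge\dots\ge u_d\ge0$.

**Corollary IV.2.** Let $y\to y_0\in(0,\infty)$, and let $G\subset\Sigma$ be Jordan measurable. Count the blocking chains centered in $W$ for which $(\ln(1/r_j)/L)_{j=2}^d\in G$. This count converges in distribution to a Poisson variable with mean $\gamma_{d,k}\,y_0\,|G|/|\Sigma|$.

*Proof:* Restricting $(\sigma_2,\dots,\sigma_d)$ to $LG$ in the proof of Corollary III.1 multiplies the limit by $|G|/|\Sigma|$. Chains centered outside the cores have expected number $o(1)$. The remaining count is a sum of $(1+o(1))n$ independent terms. By (16), each term equals $1$ with probability $\mu(|G|/|\Sigma|+o(1))$, and exceeds $1$ with probability $O(\mu^2)$. The Poisson limit theorem applies. ∎

In the plane, a typical obstruction thus consists of two eavesdroppers at distance $\Lambda^{-1+u+o(1)}$ from each other, and a third at distance $\Lambda^{-u}$ from them. The exponent $u$ is asymptotically uniform on $(0,1/2)$.

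### C. Bounds on the Constant

We have not found a closed form for $\mathbb E\{\Theta^d\}$. It satisfies the following explicit bounds.

**Property IV.1.** For all $d$ and $k$,
$$\mathbb E\{\Theta^d\}\ge\Big(\frac{d!}{d^d}\Big)^d\frac{(k+d)!}{k!}.\tag{17}$$
For $d=2$ and $k=1$,
$$\frac32\le\mathbb E\{\Theta^2\}\le\frac{20}{9}.\tag{18}$$

*Proof:* Take $t=(1/d,\dots,1/d)$. Increase $\alpha$ until the half $\eta_1>0$ of the simplex meets its $k$-th point, and increase $\beta$ until the other half meets its first point. By the mapping theorem, the resulting volume $(\alpha+\beta)d^d/d!$ is a sum of $k+1$ independent unit exponentials. Its $d$-th moment is $(k+d)!/k!$. Since $\Theta\ge\alpha+\beta$, this proves (17) and the lower bound in (18). The upper bound is derived in Appendix B. ∎

### D. Numerical Results

The table compares the bounds on the planar constant $K$ of Corollary IV.1. The entries are evaluations of the formulas and involve no simulation.

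| | Limit shown to exist | Lower bound | Upper bound |
|---|---|---|---|
| Sarkar [9] | no | $2\pi^2/3\approx6.58$ | $8\pi^2\approx78.96$ |
| This paper | yes | $2\pi^2\approx19.74$ | $80\pi^2/27\approx29.24$ |

For $d=3$, we have $\mathbb E\{|\det\theta|^3\}=3\pi/64$. Hence $\gamma_{3,k}=\frac{64}{3}\pi^4\,\mathbb E\{\Theta^3\}$, and (17) gives $\gamma_{3,1}>547$.

These constants describe the leading order only. The terms discarded in Appendix A are shown to be smaller than the main term by a factor of order $(\ln L)/L$, so convergence may be slow.

## V. Conclusions

By treating the in-degree of the $i\mathcal S$-graph as a function of the receiver position, we obtained the threshold and limit law for secrecy coverage in every dimension $d\ge2$. A region holding $n$ eavesdroppers on average needs a density ratio of order $(n(\ln n)^{d-1})^{1/d}$. At that ratio, coverage fails at a Poisson number of chains, each made of a close pair and $d-1$ successively more distant eavesdroppers. The logarithmic factor counts the ways of dividing a small cell volume among $d$ scales.

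The constant is characterized exactly by (4) and (5). Its evaluation in closed form remains open, as does the second-order term of the threshold.

## Appendix A: Derivation of (8)

By the mapping theorem, the numbers $\kappa_dR_i^d$ are the arrivals of a unit-rate Poisson process. Thus $(R_1,\dots,R_d)$ has density
$$(d\kappa_d)^d\,e^{-\kappa_dR_d^d}\prod_{i=1}^dR_i^{d-1}\qquad\text{on }R_1<\dots<R_d .$$
For $j\ge1$, using $u=R_1\cdots R_j$ as a variable,
$$J_j:=\int_{(0,1)^j}e^{-c\Lambda R_1\cdots R_j}\prod_{i=1}^jR_i^{d-1}dR_i=\int_0^1e^{-c\Lambda u}u^{d-1}\frac{(\ln(1/u))^{j-1}}{(j-1)!}\,du=O(\Lambda^{-d}L^{j-1}).$$
We split the irregular configurations into three classes.

*1) $R_d>1$.* Rescale $R_1,\dots,R_{d-1}$ by $\rho=R_d$, and use $\Lambda\rho^d\ge\Lambda$. The contribution to (8) is at most
$$CJ_{d-1}\int_1^\infty\rho^{d^2-1}e^{-\kappa_d\rho^d}\,d\rho=O(\Lambda^{-d}L^{d-2}).$$

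*2) $R_d\le1$, and either $R_d>\frac12L^{-2}$ or $R_{j+1}<3LR_j$ for some $j<d$.* Given $u=R_1\cdots R_d$, the vector $(\ln(1/R_i))_{i\le d}$ lies in the $(d-1)$-dimensional simplex of nonnegative vectors with sum $\ln(1/u)$. It also lies in one of $d$ slabs of width $O(\ln L)$. The corresponding volume is at most $C(\ln L)(\ln(1/u))^{d-2}$. The contribution is therefore
$$O(J_{d-1}\ln L)=O(\Lambda^{-d}L^{d-2}\ln L).$$

*3) Only the condition $R_{d+1}>2/L$ fails.* Given $R_1,\dots,R_d$, this has probability at most $\kappa_d(2/L)^d$. The contribution is $O(J_dL^{-d})$.

All three contributions are $o(\Lambda^{-d}L^{d-1})$. ∎

## Appendix B: Derivation of the Upper Bound in (18)

The argument is a Rice-type bound of a maximum by a one-sided variation. Let $d=2$ and $k=1$, and write $(t_1,t_2)=(1-\tau,\tau)$. By (3) and (4), $\Theta=\sup_{0<\tau<1}Y(\tau)$, where $Y=Y_++Y_-$ and
$$Y_\pm(\tau)=\min\Big\{\frac{(1-\tau)|\eta_1|}{1-\tau\eta_2}:\ \eta\in\mathcal P,\ \pm\eta_1>0,\ 0<\eta_2<1/\tau\Big\}.$$
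On a compact interval of values of $\tau$, only finitely many points compete for each minimum. There, $1/Y_\pm$ is a positive maximum of finitely many smooth functions. Hence $Y$ is locally Lipschitz.

Fix $\tau$. In each quadrant, use the coordinates $U=1-\tau\eta_2\in(0,1)$ and $\xi=(1-\tau)|\eta_1|/U$. Lebesgue measure becomes
$$\frac{d\xi}{2\tau(1-\tau)}\cdot2U\,dU .$$
So $Y_+$ and $Y_-$ are exponential with mean $2\tau(1-\tau)$, the coordinates $U_\pm$ of the two minimizers have density $2U$, and these four variables are independent. In particular, $\mathbb E\{Y^2\}=24\tau^2(1-\tau)^2$, and $B=Y_+/Y$ is uniform on $(0,1)$ and independent of $Y$.

Differentiating at the minimizers gives, almost surely,
$$Y'=\frac Y\tau\Big(Z-\frac1{1-\tau}\Big),\qquad Z=\frac B{U_+}+\frac{1-B}{U_-}\ge1 .$$
The variable $Z$ is independent of $Y$, and its law does not depend on $\tau$.

Since $\mathbb E\{Y^2\}\to0$ as $\tau\to1$, we have $\liminf_{\tau\to1}Y=0$ a.s. Therefore $\Theta^2\le\int_0^12Y\,(Y')^-\,d\tau$. Taking expectations,
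$$\mathbb E\{\Theta^2\}\le48\,\mathbb E\int_0^1\tau(1-\tau)\big(1-(1-\tau)Z\big)^+d\tau=8\,\mathbb E\{Z^{-2}\}-4\,\mathbb E\{Z^{-3}\}.$$
Integrating over $B$, and using $\mathbb E\{U_\pm\}=2/3$ and $\mathbb E\{U_\pm^2\}=1/2$,
$$\mathbb E\{Z^{-2}\}=\mathbb E\{U_+U_-\}=\frac49,\qquad\mathbb E\{Z^{-3}\}=\frac12\,\mathbb E\{U_+U_-(U_++U_-)\}=\frac13 .$$
Hence $\mathbb E\{\Theta^2\}\le\frac{32}9-\frac43=\frac{20}9$. ∎
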